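\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Step-isometries via extreme functionals]{Step-isometries on Banach spaces via extreme functionals and averaging}
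\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A step-isometry changes no distance by enough to alter its integer part. Wang, Tang and Luo recently proved that almost surjective step-isometries on dense sets are affine isometries in all complex Banach spaces, in $\ell_1$ and in several classes of real spaces. They also showed that bijective step-isometries of a Banach space are homeomorphisms, and they settled two conjectures of Balogh, Walters and Zs\'ak.

We derive these results from two short lemmas. After normalization, a step-isometry is monotone with respect to every extreme point of the dual unit ball. Averaging over a hyperplane then shows that it preserves, up to an additive constant, each extreme point lying in the closed span of the others. The method also shows that the two conjectures hold without their assumption of a separable dual.
\end{abstract}

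\maketitle

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} found that joining pairs of positive integers independently with probability $p\in(0,1)$ almost surely produces one and the same graph up to isomorphism, now named after Rado. Bonato and Janssen \cite{BJ} asked how much of this survives when edges have to be short. For a countable dense subset $S$ of a normed space, let $G(S,p)$ be the graph on $S$ in which each pair at distance less than $1$ is an edge with probability $p$, independently, and no other pair is. Following \cite{BBGLW}, $S$ is \emph{Rado} if for every $p$ two independent copies of $G(S,p)$ are almost surely isomorphic. It is \emph{strongly non-Rado} if they almost surely are not. Path lengths in $G(S,p)$ record distances up to rounding, which leads to the following notion.

\begin{definition}
Let $A$ be a dense subset of a Banach space $X$. A map $f:A\to X$ is a \emph{step-isometry} if
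\[
\floor{\norm{f(x)-f(y)}}=\floor{\norm{x-y}}\qquad(x,y\in A).
\]
A map into $X$ is \emph{almost surjective} if the distance from a point of $X$ to its range is bounded.
\end{definition}

Earlier work on these maps falls into two parts.

\subsection{Bijective step-isometries and random graphs}
Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW} described the bijective step-isometries of finite-dimensional spaces. Those that are not isometries come from summands $X=\R\oplus_\infty Y$. Balogh, Walters and Zs\'ak \cite{BWZ} proved that in a strictly convex reflexive space of dimension at least two, every bijective step-isometry of a dense set is an isometry. They left the following problems. In both conjectures, $X$ is strictly convex, $X^*$ is separable and $\dim X\ge2$.

\begin{conjecture}\label{c1}
A typical countable dense subset of $X$ is strongly non-Rado.
\end{conjecture}
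\begin{conjecture}\label{c2}
A bijective step-isometry of a countable dense subset of $X$ is always the restriction of one of $X$.
\end{conjecture}
\begin{question}\label{q1}
How does a typical countable dense subset of $\ell_1$ behave?
\end{question}
\begin{question}\label{q2}
Is every bijective step-isometry of a whole Banach space continuous?
\end{question}

\subsection{Step-isometries into the space and affine rigidity}
\v Semrl \cite{Semrl} studied non-bijective step-isometries in $\ell_p$-spaces and proposed three rigidity properties. In the terminology of \cite{WTL}, $X$ has \emph{Property A} if every step-isometry from a dense subset of $X$ into $X$ extends to a surjective real-affine isometry of $X$. \emph{Property B} asks this only of almost surjective maps, and \emph{Property C} only of maps with dense range. Thus A implies B, and B implies C. The extension is unique by density.

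\begin{question}\label{q3}
Which spaces have these properties? Does $\ell_1^n$ have Property A for $n\ge3$?
\end{question}

Wang, Tang and Luo \cite{WTL} addressed all these problems. We collect their main results in one statement.

\begin{theorem}[\cite{WTL}]\label{main}\leavevmode
\begin{enumerate}
\item Every complex Banach space has Property B.
\item The space $\ell_1^n$ has Property A for $n\ge3$, and $\ell_1$ has Property B.
\item A real Banach space of dimension at least two has Property B if it is smooth, or uniformly non-square, or strictly convex with separable dual, or strictly convex with a dense set of Fr\'echet smooth points. So does an infinite-dimensional reflexive space with the uniform Kadec--Klee property. A reflexive space has Property B if and only if it is not of the form $\R\oplus_\infty Y$.
\item Every bijective step-isometry of a Banach space is a homeomorphism.
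\item Let $X$ be $\ell_1$, or a strictly convex space with separable dual and $\dim X\ge2$. Then typical countable dense subsets of $X$ are strongly non-Rado, both for Baire category and for random sampling, and their graphs are almost surely rigid.
\end{enumerate}
\end{theorem}

The dimension restriction, tacit in \cite{WTL}, is needed because $\R$ fails Property C. Theorems 4.7 and 5.13 of \cite{WTL}, on maps that are not assumed almost surjective, are separate results and are not reproved here.

Our aim is a short proof of Theorem~\ref{main}. We keep the starting point of \cite{WTL}, which is to move the map to within bounded distance of the identity and show that it is monotone with respect to many functionals. We then make two changes.

First, the functionals in \cite{WTL} are derivatives of the norm. Since these need not exist, Mazur's theorem and two separable reductions are used. We take the extreme points of the dual ball, which always exist. The separation step in Lemma~\ref{order} is the usual proof of Choquet's lemma on slices. The idea of detecting extreme functionals through distances to remote points occurs in Walsh's proof of the Mazur--Ulam theorem \cite[Section~4]{Walsh}.

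Second, \cite{WTL} passes from monotonicity to rigidity by four different arguments (Lemmas 2.8, 3.1, 5.1 and 5.3 there), two of which need monotone envelopes and their continuity points. We use a single average over a hyperplane. Averaging into the bidual with an invariant mean is a classical device for linearizing Lipschitz maps, due to Lindenstrauss and Pe\l czy\'nski; see \cite[Chapter~7]{BL}.

Section~\ref{s:lemmas} contains the two lemmas and the rigidity criterion they give. Sections~\ref{s:complex}--\ref{s:typical} prove parts (i)--(v) of Theorem~\ref{main} in order. Section~\ref{s:strict}, which is not needed for that theorem, extends the rigidity to all strictly convex spaces.

\section{Main lemmas on step-isometries}\label{s:lemmas}

Throughout, $X$ is a nonzero real Banach space with closed unit ball $B_X$ and unit sphere $S_X$, and $A\subset X$ is dense. A complex space is regarded as a real one. Let $E$ be the set of extreme points of $B_{X^*}$ and let $K$ be its weak$^*$ closure. A functional $\psi\in B_{X^*}$ \emph{norms} $x$ if $\psi(x)=\norm x$. By the Krein--Milman theorem, every vector is normed by a member of $E$. We write $\psi(v)$ also for the pairing of $\psi\in X^*$ with $v\in X^{**}$.

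Like \cite{WTL}, we start from the Hyers--Ulam stability theorem in the following form.

\begin{theorem}[\cite{Dilworth,SV}]\label{stability}
Let $h:X\to X$ satisfy $h(0)=0$ and $\bigl|\norm{h(x)-h(y)}-\norm{x-y}\bigr|\le\eps$ for all $x,y$. If $h$ is almost surjective or $\dim X<\infty$, then $\sup_x\norm{h(x)-Ux}\le2\eps$ for some surjective linear isometry $U$.
\end{theorem}

Call a step-isometry $F:A\to X$ \emph{normalized} if its displacement $d(x)=Fx-x$ is bounded.

\begin{lemma}\label{normalize}
Let $f:A\to X$ be a step-isometry. If $f$ is almost surjective or $\dim X<\infty$, then $f=UF$, where $U$ is a surjective linear isometry and $F$ is normalized.
\end{lemma}

\begin{proof}
Choose $a(x)\in A$ within distance $1$ of each $x\in X$, with $a(x)=x$ on $A$. Theorem~\ref{stability} applies to $h(x)=f(a(x))-f(a(0))$ with $\eps=3$. Put $F=U^{-1}f$.
\end{proof}

\begin{lemma}\label{order}
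Let $F:A\to X$ be normalized. For all $\phi\in K$ and $x,y\in A$,
\[
\phi(x)<\phi(y)\quad\Longrightarrow\quad\phi(Fx)\le\phi(Fy).
\]
\end{lemma}

\begin{proof}
If this fails for $x,y$, then for some $\eps>0$ the weak$^*$ open set
\[
V=\{\psi\in X^*:\ \psi(y-x)>2\eps,\ \ \psi(Fy-Fx)<0\}
\]
meets $K$, and so contains some $\phi\in E$. The set $B_{X^*}\setminus V$ is a union of two weak$^*$ compact convex sets. Its convex hull is therefore weak$^*$ compact, and it misses $\phi$ because $\phi$ is extreme. Separation gives $u\in S_X$ and $\eta>0$ such that $\psi(u)\le1-\eta$ for all $\psi\in B_{X^*}\setminus V$.

Put $R=\eps+\norm y+\norm{Fx}+\sup_{a\in A}\norm{d(a)}$. Choose $t>2R/\eta$ such that $k=\norm{tu-y}+\eps$ is an integer, and then $z\in A$ with $\norm{z-tu}<\eps$. Thus
\[
k-2\eps<\norm{z-y}<k.
\]
Let $\psi_1$ norm $z-y$ and let $\psi_2$ norm $Fz-Fx$. Both vectors lie within $R$ of $tu$, so $t\psi_i(u)+R\ge t-R$. Hence $\psi_i(u)>1-\eta$, and $\psi_1,\psi_2\in V$. It follows that
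\begin{align*}
\norm{z-x}&\ge\psi_1(z-y)+\psi_1(y-x)>\norm{z-y}+2\eps>k,\\
\norm{Fz-Fy}&\ge\psi_2(Fz-Fx)-\psi_2(Fy-Fx)>\norm{Fz-Fx}.
\end{align*}
But $\norm{z-y}<k<\norm{z-x}$ forces $\norm{Fz-Fy}<k\le\norm{Fz-Fx}$, a contradiction.
\end{proof}

Call $\phi\in E$ \emph{redundant} if it belongs to the norm-closed linear span of $E\setminus\{\phi,-\phi\}$.

\begin{lemma}\label{average}
Let $F:A\to X$ be normalized, with displacement $d$. If $\phi\in E$ is redundant, then $\phi\circ d$ is constant.
\end{lemma}

\begin{proof}
In terms of $d$, Lemma~\ref{order} says that
\begin{equation}\label{star}
\psi(y-x)>0\quad\Longrightarrow\quad\psi\bigl(d(x)-d(y)\bigr)\le\psi(y-x)\qquad(\psi\in K).
\end{equation}
Extend $d$ to a bounded map $X\to X^{**}$ as follows. For each $x$ fix a sequence $a_n(x)\to x$ in $A$, constant if $x\in A$, and let $d(x)$ be a weak$^*$ cluster point of $d(a_n(x))$. If $\psi(y-x)>0$, then \eqref{star} applies to $a_n(x)$ and $a_l(y)$ for all large $n$ and $l$. So \eqref{star} holds for all $x,y\in X$.

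The abelian group $N=\ker\phi$ has an invariant mean $m$, that is, a positive translation-invariant linear functional on $\ell_\infty(N)$ with $m(1)=1$ \cite[Appendix~C]{BL}. Define $D:X\to X^{**}$ by
\[
\chi(D(x))=m\bigl(z\mapsto\chi(d(x+z))\bigr)\qquad(\chi\in X^*).
\]
Then $D(x+z)=D(x)$ for $z\in N$. Averaging \eqref{star} over the pairs $(x+z,y+z)$ shows that $D$ satisfies \eqref{star} too.

Let $\psi\in E\setminus\{\pm\phi\}$, so that $\psi(N)=\R$. Given $x,y\in X$ and $\eps>0$, choose $z\in N$ with $\psi(y+z-x)=\eps$. Then
\[
\psi\bigl(D(x)-D(y)\bigr)=\psi\bigl(D(x)-D(y+z)\bigr)\le\eps.
\]
Since $x,y,\eps$ are arbitrary, $\psi\circ D$ is constant. The functionals with this property form a norm-closed subspace of $X^*$, so $\phi\circ D$ is constant.

Finally, fix $e\in X$ with $\phi(e)=1$. Apply \eqref{star} with $\psi=\phi$ to the pairs $(x-\eps e+z,\,x)$ and $(x,\,x+\eps e+z)$, and average over $z\in N$. This gives
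\begin{equation}\label{sandwich}
\phi(D(x-\eps e))-\eps\le\phi(d(x))\le\phi(D(x+\eps e))+\eps\qquad(\eps>0).
\end{equation}
Hence $\phi\circ d$ is equal to the constant $\phi\circ D$.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that the redundant functionals separate the points of $X$, as happens when every member of $E$ is redundant. Then $X$ has Property B, and it has Property A if $\dim X<\infty$.
\end{proposition}

\begin{proof}
Write the given step-isometry as $f=UF$ by Lemma~\ref{normalize}. By Lemma~\ref{average}, the displacement of $F$ is a constant vector $c$. So $f(x)=Ux+Uc$ on $A$.
\end{proof}

\section{Step-isometries on complex Banach spaces}\label{s:complex}

\begin{theorem}
An almost surjective step-isometry from a dense subset of a complex Banach space $X$ into $X$ has a unique extension to a surjective real-affine isometry of $X$.
\end{theorem}

\begin{proof}
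Let $\phi\in E$ and $\omega=e^{i\pi/3}$. Multiplication by $\omega$ is a surjective linear isometry, so $\psi_1(x)=\phi(\omega x)$ and $\psi_2(x)=\phi(\bar\omega x)$ belong to $E$. Neither is $\pm\phi$, since multiplication by $\omega\mp1$ or $\bar\omega\mp1$ is onto. As $\omega+\bar\omega=1$, we have $\phi=\psi_1+\psi_2$. Thus $\phi$ is redundant, and Proposition~\ref{criterion} applies.
\end{proof}

\section{Step-isometries on \texorpdfstring{$\ell_1$}{l1} spaces}\label{s:lone}

\begin{theorem}\label{lone}
Let $I$ have at least three elements. Then $\ell_1(I)$ has Property B, and it has Property A if $I$ is finite. The isometries obtained are signed permutations of the coordinates followed by translations.
\end{theorem}

\begin{proof}
Here $E=\{-1,1\}^I$. Partition $I$ into nonempty sets $I_1,I_2,I_3$. Given $\phi\in E$, let $\psi_j$ be $\phi$ with its signs reversed on $I_j$. Then $\psi_j\in E\setminus\{\pm\phi\}$ and $\phi=\psi_1+\psi_2+\psi_3$, so Proposition~\ref{criterion} applies. A surjective linear isometry permutes the extreme points $\pm e_i$ of the unit ball, which gives the last assertion.
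\end{proof}

\section{Geometric conditions for rigidity}\label{s:geometry}

We use three classical facts.
\begin{itemize}
\item The norm-attaining functionals are norm dense in $X^*$ (Bishop--Phelps \cite{BP}).
\item If the norm is Fr\'echet differentiable at $u\in S_X$, and $\psi_n\in B_{X^*}$ satisfy $\psi_n(u)\to1$, then $\psi_n$ converges in norm to the functional norming $u$ (\v Smulian; see \cite[Theorem~I.1.4]{DGZ}).
\item If $X$ is uniformly non-square, that is, $\sup_{a,b\in S_X}\min\{\norm{a+b},\norm{a-b}\}<2$, then $X$ is reflexive (James \cite{James}).
\end{itemize}

\begin{theorem}\label{geometric}
Let $\dim X\ge2$. Each of the following conditions implies Property B:
\begin{enumerate}
\item $X$ is smooth;
\item $X$ is strictly convex and $X^*$ is separable;
\item $X$ is strictly convex and the Fr\'echet smooth points are dense in $S_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
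A member of $E$ that is not isolated in $E$ for the norm topology is redundant.

In case (i), a norm-attaining $\phi\in S_{X^*}$ is the only functional norming some unit vector, so it is extreme. By the Bishop--Phelps theorem, $E$ is dense in $S_{X^*}$. Hence $E$ has no isolated points.

In the other cases, choose $\phi_u\in E$ norming $u$ for each $u\in S_X$. Strict convexity makes $u\mapsto\phi_u$ injective. It suffices to show that $\phi_u$ is non-isolated for a dense set of $u$, because such functionals separate points.

In case (ii), the separable metric space $E$ has only countably many isolated points. So only countably many $u$ are excluded, and the rest are dense in $S_X$.

In case (iii), let $u$ be Fr\'echet smooth and take $u_n\to u$ in $S_X\setminus\{u\}$. Then $\phi_{u_n}(u)\to1$, so $\phi_{u_n}\to\phi_u$ in norm, while $\phi_{u_n}\ne\phi_u$.
\end{proof}

Case (ii) proves Conjecture~\ref{c2} for every dense set, countable or not. The extension is unique even among bijective step-isometries of $X$, since these are all isometries.

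\begin{theorem}\label{reflexive}
For a reflexive space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has Property B;
\item $X$ has Property C;
\item every bijective step-isometry of a dense subset of $X$ is an isometry;
\item every bijective step-isometry of $X$ is an isometry;
\item there is no decomposition $X=\R v\oplus Y$ with
\begin{equation}\label{max}
\norm{tv+y}=\max\{|t|,\norm y\}\qquad(t\in\R,\ y\in Y).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (i)--(iii) clearly implies the next. If \eqref{max} holds, use the standard example $\tau(t)=\floor t+(t-\floor t)^2$. This increasing bijection of $\R$ commutes with integer translations, so it is a step-isometry. Then $tv+y\mapsto\tau(t)v+y$ is a bijective step-isometry of $X$ that fixes $0$ and sends $v/2$ to $v/4$. Thus (iv) implies (v).

If (i) fails, some $\phi\in E$ is not redundant. The Hahn--Banach theorem and reflexivity give $v\in X$ with $\phi(v)=1$ and $\psi(v)=0$ for all $\psi\in E\setminus\{\pm\phi\}$. Computing norms as maxima over $E$ yields \eqref{max} with $Y=\ker\phi$.
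\end{proof}

Recall that $X$ has the Kadec--Klee property if weak convergence of sequences within $S_X$ implies norm convergence. The uniform Kadec--Klee property is stronger.

\begin{corollary}
Uniformly non-square spaces of dimension at least two have Property B. So do infinite-dimensional reflexive spaces with the Kadec--Klee property.
\end{corollary}

\begin{proof}
In both cases $X$ is reflexive, so we need only exclude \eqref{max}. In the first case, take $y\in S_Y$. The unit vectors $v+y$ and $v-y$ have sum and difference of norm $2$, which is impossible. In the second case, the infinite-dimensional reflexive space $Y$ contains a weakly null sequence of unit vectors $y_n$. Then the unit vectors $v+y_n$ tend to $v\in S_X$ weakly but not in norm.
\end{proof}

\section{Continuity of bijective step-isometries of the whole space}\label{s:continuity}

The first step below is the argument of \cite[Lemma~6.5]{WTL}. The second replaces the remaining lemmas of that section by the uniform boundedness principle.

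\begin{theorem}
Every bijective step-isometry $T:X\to X$ is a homeomorphism.
\end{theorem}

\begin{proof}
The inverse of $T$ is also a step-isometry. By Lemma~\ref{normalize}, it therefore suffices to show that a normalized bijective step-isometry $F:X\to X$ is continuous.

We first claim that, for $\phi\in K\setminus\{0\}$,
\begin{equation}\label{weakorder}
\phi(x)\le\phi(y)\quad\Longrightarrow\quad\phi(Fx)\le\phi(Fy).
\end{equation}
If $\norm{x'-x}<1$, then $\phi(x')<\phi(y)+\norm\phi$. So there is $y'$ with $\norm{y'-y}<1$ and $\phi(x')<\phi(y')$. Lemma~\ref{order} gives
\[
\phi(Fx')\le\phi(Fy')<\phi(Fy)+\norm\phi.
\]
As $x'$ varies, $Fx'$ fills the open unit ball about $Fx$. The supremum of the left side is thus $\phi(Fx)+\norm\phi$, which proves the claim.

Now suppose that $x_n\to a$ but $\norm{Fx_n-Fa}>\eps>0$ for all $n$. Let $\phi_n\in E$ norm $Fx_n-Fa$. The functionals $\phi_n/\norm{x_n-a}$ are unbounded in norm. By the uniform boundedness principle, after passing to a subsequence there is $w\in X$ with $\phi_n(w)/\norm{x_n-a}\to+\infty$. For fixed $t>0$ and large $n$ we then have $\phi_n(x_n)<\phi_n(a+tw)$, and hence $\phi_n(F(a+tw)-Fa)>\eps$. A weak$^*$ cluster point $\phi\in K$ of $(\phi_n)$ therefore satisfies
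\[
\phi\bigl(F(a+tw)-Fa\bigr)\ge\eps\qquad\text{for all }t>0.
\]
In particular $\phi\ne0$, so by surjectivity there is $y$ with $\phi(Fy-Fa)=\eps/2$. By \eqref{weakorder}, $\phi(y)>\phi(a)$. For small $t>0$ we get $\phi(a+tw)<\phi(y)$, and so $\phi(F(a+tw)-Fa)\le\eps/2$. This is a contradiction.
\end{proof}

\section{Typical countable dense sets}\label{s:typical}

This section follows \cite{BJ,BWZ,WTL} and is included for completeness. A graph is \emph{rigid} if its only automorphism is the identity. Single points count as spheres of radius zero.

\begin{proposition}\label{graphs}
Let $X$ have Property C and let $S\subset X$ be countable and dense. Suppose that $s\mapsto\norm{s-b}$ is injective on $S$ for some $b\in S$. Then, for $p,q\in(0,1)$, independent graphs $G(S,p)$ and $G(S,q)$ are almost surely non-isomorphic, and each is almost surely rigid.
\end{proposition}

\begin{proof}
Let $x\ne y$ in $S$ and let $k\ge2$ be an integer. If $\norm{x-y}<k$, density provides infinitely many internally disjoint paths in $S$ from $x$ to $y$, each with $k$ steps of length less than $1$. Almost surely one of them lies in the graph. Conversely, graph distance at most $k$ implies $\norm{x-y}<k$. So almost surely every isomorphism or automorphism $\sigma$ in question preserves the relations $\norm{x-y}<k$ for $k\ge2$. Then $x\mapsto\sigma(2x)/2$ is a bijective step-isometry of $S/2$, and Property C makes $\sigma$ an isometry.

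An isometry of $S$ that fixes $b$ is the identity. A bijective isometry $\sigma$ is therefore determined by $\sigma b$, and there are only countably many. It remains to exclude each one almost surely.

Fix $\sigma$ and $x\in S$, with $\sigma x\ne x$ if $\sigma$ is not the identity. Choose distinct $y_n\in S\setminus\{x,\sigma^{-1}x\}$ with $\norm{y_n-x}<1$, and put $e_n=\{x,y_n\}$. For independent graphs $G_1,G_2$, the events
\[
\text{``$e_n$ is an edge of $G_1$ if and only if $\sigma e_n$ is an edge of $G_2$''}
\]
are independent, each of probability $pq+(1-p)(1-q)<1$. So almost surely one fails. If $\sigma$ is not the identity, no pair $\sigma e_n$ contains $x$. All the pairs $e_n,\sigma e_n$ are then distinct, and the same argument works with $G_1=G_2$.
\end{proof}

\begin{theorem}\label{typical}
Let $X$ be separable with Property C. There is a dense $G_\delta$ set $\mathcal R\subset X^{\N}$ of sequences with distinct terms whose range $S$ is dense and satisfies the conclusions of Proposition~\ref{graphs}. In particular, $S$ is strongly non-Rado. Moreover, $\mu^{\N}(\mathcal R)=1$ for every Borel probability $\mu$ on $X$ that has full support and vanishes on all spheres.
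\end{theorem}

\begin{proof}
Fix a countable base of nonempty open sets $W_l\subset X$. Let $\mathcal R$ be defined by the countably many conditions
\[
\text{some $x_n$ lies in $W_l$}\quad(l\in\N),\qquad
\norm{x_j-x_1}\ne\norm{x_i-x_1}\quad(1\le i<j).
\]
Each condition is open. Each is dense, since a basic open set restricts only finitely many coordinates and spheres have empty interior. Each has probability one, by full support for the first kind and by Fubini's theorem for the second. Now apply Baire's theorem, and Proposition~\ref{graphs} with $b=x_1$.
\end{proof}

A space with separable dual is separable. So Theorems~\ref{lone}, \ref{geometric} and~\ref{typical} settle Conjecture~\ref{c1} and Question~\ref{q1}. This completes the proof of Theorem~\ref{main}.

\section{A concluding result on strictly convex spaces}\label{s:strict}

Applying the averaging argument to measures on $K$ gives more than Theorem~\ref{geometric}. The last paragraph of the proof is an instance of the known fact that strictly convex spaces have no nontrivial $M$-ideals; see \cite{HWW}.

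\begin{theorem}
Every strictly convex Banach space of dimension at least two has Property B. Hence Conjectures~\ref{c1} and~\ref{c2} hold for all separable spaces of this kind.
\end{theorem}

\begin{proof}
Otherwise there are a normalized $F$ and $\phi\in E$ with $\phi\circ d$ non-constant. Extend $d$ and define $N$ and $D$ as in Lemma~\ref{average}. This construction and \eqref{sandwich} do not use redundancy, so $\phi\circ D$ is non-constant. Thus some multiple $v$ of a difference of two values of $D$ satisfies $\phi(v)=1$.

For a finite positive Radon measure $\mu$ on $K$, let $r(\mu)=\int\psi\,d\mu(\psi)\in X^*$ be its weak$^*$ integral. We claim that $r(\mu)\circ D$ is constant if $\mu(K\cap\R\phi)=0$. Fix $x,y\in X$ and $\eps>0$. The relatively open sets
\[
O_z=\{\psi\in K:\ \eps<\psi(y+z-x)<2\eps\}\qquad(z\in N)
\]
cover $K\setminus\R\phi$. Suppose first that $\mu$ is concentrated on one $O_z$, and let $z'\in N$. If $a,b\in A$ lie within $\eps/2$ of $x+z'$ and $y+z+z'$ respectively, then $0<\psi(b-a)<3\eps$ on $O_z$. Integrating \eqref{star} gives $r(\mu)(d(a)-d(b))\le3\eps\mu(K)$. Passing to cluster points and averaging over $z'$, we obtain
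\[
r(\mu)\bigl(D(x)-D(y)\bigr)\le3\eps\mu(K).
\]
By inner regularity, any $\mu$ with $\mu(K\cap\R\phi)=0$ is a norm-convergent sum of measures of this special kind, so it satisfies the same inequality. Since $x,y,\eps$ are arbitrary, the claim follows. In particular, $r(\mu)(v)=0$.

By the integral form of the Krein--Milman theorem \cite[Section~1]{Phelps}, each $\chi\in X^*$ equals $r(\mu)$ for some $\mu$ with $\mu(K)=\norm\chi$. Split $\mu$ into its parts on and off $\R\phi$. This writes $\chi=c\phi+\nu$ with $\nu(v)=0$ and $|c|+\norm\nu\le\norm\chi$. Such a decomposition is unique, so
\[
\norm{c\phi+\nu}=|c|+\norm\nu\qquad(c\in\R,\ \nu(v)=0).
\]

Since $\dim X\ge2$, there is $\nu\in S_{X^*}$ with $\nu(v)=0$. The Bishop--Phelps theorem gives a functional $c\phi+\nu'$, with $\nu'(v)=0$ and $|c-1|+\norm{\nu'-\nu}<1/2$, that attains its norm at some $u\in S_X$. Then $\phi(u)=1$ and $\nu'(u)=\norm{\nu'}$, so
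\[
\nu(u)\ge1-2\norm{\nu'-\nu}>0.
\]
Starting from $-\nu$ gives $u'\in S_X$ with $\phi(u')=1$ and $\nu(u')<0$. Thus $\phi$ norms two different unit vectors, contrary to strict convexity. The last assertion now follows from Theorem~\ref{typical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGLW} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader and M. Walters, \emph{Random geometric graphs and isometries of normed spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7361--7389.

\bibitem{BWZ} J. Balogh, M. Walters and A. Zs\'ak, \emph{Random geometric graphs in reflexive Banach spaces}, arXiv:2409.04237.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{BP} E. Bishop and R. R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

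\bibitem{BJ} A. Bonato and J. Janssen, \emph{Infinite random geometric graphs}, Ann. Comb. \textbf{15} (2011), 597--617.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, 1993.

\bibitem{Dilworth} S. J. Dilworth, \emph{Approximate isometries on finite-dimensional normed spaces}, Bull. London Math. Soc. \textbf{31} (1999), 471--476.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963), 295--315.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{James} R. C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. (2) \textbf{80} (1964), 542--550.

\bibitem{Phelps} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

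\bibitem{Semrl} P. \v Semrl, article on step-isometries of $\ell_p$-spaces (2021), MR4222374; cited as reported in \cite{BWZ,WTL}.

\bibitem{SV} P. \v Semrl and J. V\"ais\"al\"a, \emph{Nonsurjective nearisometries of Banach spaces}, J. Funct. Anal. \textbf{198} (2003), 268--278.

\bibitem{Walsh} C. Walsh, \emph{Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces}, arXiv:1610.07508.

\bibitem{WTL} R. Wang, L. Tang and J. Luo, \emph{Step-isometries on Banach spaces}, arXiv:2611.09463.

\end{thebibliography}

\end{document}
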